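\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\V}{\mathcal V}
\newcommand{\hf}{\tfrac12}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On Jordan algebras with polynomial codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the varieties of Jordan algebras over a field of characteristic zero whose
codimensions are polynomially bounded. There are exactly nine varieties of almost polynomial
growth, each generated by the Grassmann envelope of a superalgebra of dimension three or four.
In particular, no Jordan algebra has intermediate codimension growth.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $F$ is a field of characteristic zero. The size of a variety $\V$ of
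$F$-algebras is measured by its codimensions $c_n(\V)$, the dimensions of the multilinear parts
of its free algebra (Section 2 contains the definitions). One says that $\V$ has {\em almost
polynomial growth} if this sequence is not polynomially bounded, while the codimensions of every
proper subvariety are.

For associative algebras such varieties were found by Kemer \cite{Kem}. An associative variety
has polynomial growth exactly when it contains neither the Grassmann algebra $G$ nor the algebra
of upper triangular $2\times 2$ matrices. Consequently, its growth is either polynomial or
exponential with base at least $2$ (see also \cite{GZbook}). For Lie algebras Mishchenko excluded
intermediate growth and listed the solvable varieties of almost polynomial growth \cite{Mi}.
Nothing of this kind holds for general non-associative algebras, where intermediate growth
\cite{GMZ1} and all real exponents greater than $1$ \cite{GMZ2} occur.

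For Jordan algebras the problem has been solved only in special cases. Mishchenko and Popov
\cite{MP} proved that the identity $(xy)(zt)=0$ defines a variety of almost polynomial growth.
Popov \cite{P1} proved the same for the variety generated by the Jordan algebra $UJ_2$ of upper
triangular $2\times2$ matrices. Martino \cite{Ma} showed that a finite dimensional special Jordan
algebra has polynomial growth if and only if its variety does not contain $UJ_2$. The exponent of
a finite dimensional Jordan algebra is an integer \cite{GSZ} (see \cite{GZ} for an earlier
result), but infinite dimensional Jordan algebras may have fractional exponent \cite{P2} or
overexponential growth \cite{Dr}.

Here we settle the problem for arbitrary varieties of Jordan algebras. Let $\mathfrak X$ be the
following list of nine Jordan superalgebras. In the formulas $e,m_0$ are even, $x,y,z,m_1$ are
odd, $e^2=e$, and the products of basis elements that do not follow by supercommutativity from
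the given ones are zero.
\begin{itemize}
\item The purely even algebra $UJ_2$.
\item $C_\kappa=\langle e,x,y\rangle$ for $\kappa\in\{1,\hf\}$, where $ex=\kappa x$,
$ey=\kappa y$, $xy=e$.
\item $M=\langle x,y,m_0,m_1\rangle$, where $m_0x=m_1$, $m_1y=m_0$.
\item $W(i,j,k)=\langle e,z,m_0,m_1\rangle$, where
$$
ez=iz,\quad em_0=jm_0,\quad em_1=km_1,\quad m_0z=m_1,\quad m_1z=m_0,
$$
and $(i,j,k)$ is one of $(1,1,1)$, $(1,\hf,\hf)$, $(0,\hf,\hf)$, $(\hf,1,\hf)$, $(\hf,0,\hf)$.
\end{itemize}
We write $G(X)$ for the Grassmann envelope of $X$. The Jordan analogue of Kemer's theorem reads
as follows.
\medskip

\begin{theorem}\label{t1}
A variety of Jordan algebras over a field of characteristic zero has polynomially bounded
codimensions if and only if it contains none of the nine algebras $G(X)$, $X\in\mathfrak X$.
\end{theorem}
\medskip

The list cannot be shortened, and it yields a gap in the possible growth.
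\medskip

\begin{theorem}\label{t2}
Over a field of characteristic zero there are exactly nine varieties of Jordan algebras of almost
polynomial growth, namely those generated by $G(X)$, $X\in\mathfrak X$. Moreover, there is an
absolute constant $\gamma>0$ such that for every variety $\V$ of Jordan algebras either $c_n(\V)$
is polynomially bounded or $c_n(\V)\ge\gamma\,2^n/n^2$ for all $n$.
\end{theorem}
\medskip

No finiteness, speciality or exponential bound is assumed. For a finite dimensional algebra,
special or not, $UJ_2$ is the only obstruction, because the other eight envelopes have
non-identities with arbitrarily many alternating variables. For varieties closed under adjoining
a unit it suffices to exclude $UJ_2$, $G(C_1)$ and $G(W(1,1,1))$.

Several members of $\mathfrak X$ are familiar, and our claim concerns the completeness of the
list. The algebra $G(M)$ generates the variety of \cite{MP}, $C_1$ is the superalgebra of a
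skew-symmetric form, $C_{1/2}$ is the Kaplansky superalgebra, and $W(1,1,1)$ is the unital hull
of Shestakov's solvable non-nilpotent superalgebra \cite{Sh}. The main step of the proof shows
that the associator ideal is strongly nilpotent in any variety without the nine algebras. It
rests on theorems of Zelmanov and of Medvedev and Zelmanov, which are stated in the next section.

\section{Basic notions and auxiliary results}

For a variety $\V$, the number $c_n(\V)$ is the dimension of the $S_n$-module of multilinear
elements in $x_1,\ldots,x_n$ in the free algebra of $\V$. The codimensions of an algebra are
those of the variety it generates. Extending $F$ changes neither the codimensions nor the set of
$X\in\mathfrak X$ with $G(X)\in\V$. So we assume that $F$ is algebraically closed. The word
{\em bounded} means bounded in terms of $\V$ and of the numerical parameters in the hypothesis.

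A superalgebra $J=J_{\bar0}\oplus J_{\bar1}$ is a {\em $\V$-superalgebra} if its Grassmann
envelope $G(J)=J_{\bar0}\otimes G_{\bar0}\oplus J_{\bar1}\otimes G_{\bar1}$ lies in $\V$. For
instance, $J\otimes G$ is a $\V$-superalgebra whenever $J\in\V$. An identity of degree $k$ in an
odd variable is equivalent to a multilinear identity alternating in $k$ variables. More
generally, suppose that a space of multilinear polynomials has $S_n$-character
$\sum m_\lambda\chi_\lambda$. Evaluating its variables in a space $U$ of free generators gives
the $GL(U)$-module $\bigoplus m_\lambda S_\lambda(U)$ if $U$ is even, and
$\bigoplus m_\lambda S_{\lambda'}(U)$ if $U$ is odd \cite{BR}. Here $\lambda'$ is the conjugate
partition. We put $d_\lambda=\deg\chi_\lambda$.

By a bimodule $V$ over $J$ we always mean one whose split null extension $J\oplus V$ is a
$\V$-(super)algebra. Any subspace of a $\V$-algebra invariant under a subalgebra is a bimodule
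over that subalgebra. Reversing the parity of $V$ does not change the identities of
$G(J\oplus V)$.

We use the standard facts on Jordan algebras from \cite{Ja}. Operators act on the right. We write
$R_a$ for multiplication by $a$, $R(I)=\{R_a\mid a\in I\}$, $U_a=2R_a^2-R_{a^2}$, and
$\{a,b,c\}=(ab)c+(cb)a-(ac)b$. The (super)commutator $D(a,b)=[R_a,R_b]$ is a derivation. In
particular, $R_z^2$ is an even derivation if $z$ is odd. One has
\begin{gather}
D(ab,c)+D(bc,a)+D(ca,b)=0,\label{e1}\\
R_aR_bR_c+R_cR_bR_a+R_{(ac)b}=R_{ab}R_c+R_{bc}R_a+R_{ca}R_b,\label{e2}\\
\{a,b,c\}d=\{ad,b,c\}-\{a,bd,c\}+\{a,b,cd\}.\label{e3}
\end{gather}
An idempotent $e$ gives the Peirce decomposition $J=J_1\oplus J_{1/2}\oplus J_0$, in which
\begin{equation}\label{e4}
b(xy)=\big((bx)y+x(by)\big)_i\qquad (b\in J_i,\ i=0,1;\ x,y\in J_{1/2}).
\end{equation}
Hence $e$ generates the ideal $J_1+J_{1/2}+(J_{1/2}^2)_0$. We record three consequences of
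(\ref{e2}).

\smallskip
(A) For a monomial $w$, the operator $R_w$ is a combination of words in operators $R_p$, where
$p$ is a letter of $w$ or a product of two letters. These words have the multidegree of $w$.

(B) A subspace $Y$ invariant under inner derivations generates the ideal $Y+YJ+(YJ)J$. Indeed,
modulo shorter words preceded by inner derivations, the operators $R_a$ commute and (\ref{e2})
becomes $2R_aR_bR_c\equiv0$. In particular, the ideal $K(J)$ generated by all associators is
spanned by the values of three multilinear polynomials.

(C) The operators $R_{a^j}$ are polynomials in the commuting operators $R_a,R_{a^2}$.
Symbolically, $R_{a^j}=(t_1^j+t_2^j)/2$. For a bimodule $V$, the set $\Ann V$ of all $u$ such that
$R_u=R_{uy}=0$ on $V$ for every $y$ is an ideal. If $a^n\in\Ann V$, then $R_a$ is nilpotent on $V$
of bounded index. Conversely, if $R_a^k=R_{a^2}^k=0$ on $V$, then $a^n\in\Ann V$ for a bounded $n$,
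by (A).
\smallskip

We say that $I$ {\em acts nilpotently} on $V$ if $VR(I)^n=0$ for some $n$. For an ideal $I$, let
$I^{[n]}$ be the span of all products of elements of $J$ with at least $n$ factors from $I$. The
ideal is {\em strongly nilpotent} if some $I^{[n]}$ is zero. We say that $J$ satisfies the
{\em standard identity of degree $k$ on $V$} if
$$
\sum_{\sigma\in S_k}(\sgn\sigma)R_{a_{\sigma(1)}}\cdots R_{a_{\sigma(k)}}=0
$$
on $V$ for all $a_i\in J$. Equivalently, $R_z^k=0$ on $V\otimes G$ for all odd $z\in J\otimes G$.

The following theorems hold in characteristic zero.

\smallskip
(Z1) An $n$-Engel Lie algebra is nilpotent of bounded class \cite{Z1}.

(Z2) A Jordan nil algebra $J$ of index $n$ is solvable \cite{Z2}, and therefore $J^2$ is nilpotent
of bounded index \cite{MZ}. Applied to $(J/\Ann V)\oplus V$, this shows: if $R_a^k=0$ on $V$ for all
$a\in J$, then $J^2$ acts nilpotently on $V$ with bounded index.

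(Z3) Suppose that a prime nondegenerate Jordan algebra satisfies an identity which fails in some
special algebra. Then it is a central order in a simple algebra which is either finite dimensional
over its center or the algebra of a nondegenerate symmetric bilinear form \cite{Z3}.
\smallskip

Our first lemma is a version of the Young diagram argument from \cite{Z1}.

\begin{lemma}\label{l1}
Let $Y$ be a vector space, $A$ an associative algebra and $h:Y^r\to A$ a multilinear map. Suppose
that for all homogeneous $w_1,\ldots,w_r\in Y\otimes G$ the element $h(w_1,\ldots,w_r)$ generates
an ideal of $A\otimes G$ with zero $N$-th power. Then $h(Y^r)$ generates a nilpotent ideal of $A$,
of index bounded in terms of $N$ and $r$.
\end{lemma}

{\em Proof}. Fix homogeneous $w_{j+1},\ldots,w_r$, and let $I_j$ be the ideal generated by all
$h(y_1,\ldots,y_j,w_{j+1},\ldots,w_r)$ with $y_i\in Y$. Suppose that $I_{j-1}^{\,m}=0$ for every
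choice of $w_j,\ldots,w_r$. Take a product of $m^2$ generators of $I_j$ with arbitrary elements
between them. Regard it as a multilinear function $\Phi$ of their $m^2$ arguments in position $j$.

Symmetrizing or alternating $\Phi$ in any $m$ arguments gives zero. To see this, take
$w_j=\sum y^{(i)}\otimes g_i$, where the $g_i$ are products of two new Grassmann generators,
respectively single new generators. So the $S_{m^2}$-module generated by $\Phi$ has no constituent
with a row or a column of length at least $m$. Every diagram with $m^2$ boxes has one. Hence
$\Phi=0$ and $I_j^{\,m^2}=0$. Induction on $j$ finishes the proof.
\hfill$\Box$
\medskip

All polynomial bounds will be derived from the next observation.

\begin{lemma}\label{l2}
Let $\dim U<\infty$, and let $O=\Sym(S^pU)^{\otimes r}$ be the coordinate ring of the space of
$r$-tuples of forms of degree $p$ on $U$. Let $P=\bigoplus m_\lambda S_\lambda(U)$ be a finitely
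generated $GL(U)$-equivariant $O$-module. If every point of its support has the form
$(c_1\varphi^p,\ldots,c_r\varphi^p)$ with $c_i\in F$ and $\varphi\in U^*$, then
$\sum_{\lambda\vdash n}m_\lambda d_\lambda$ is polynomially bounded.
\end{lemma}

{\em Proof}. Let $\mathfrak a$ be the ideal of all such points. Then $O/\mathfrak a$ embeds
equivariantly in $F[c_1,\ldots,c_r]\otimes\Sym U$, so it involves only one-row diagrams. A power
of $\mathfrak a$ annihilates $P$. Each $\mathfrak a^iP/\mathfrak a^{i+1}P$ is a quotient of
$(O/\mathfrak a)\otimes Y_i$ for a finite dimensional polynomial module $Y_i$. By Pieri's rule
there is $b$ such that every $\lambda$ with $m_\lambda\ne0$ has at most $b$ boxes below the first
row. Then $d_\lambda\le n^b$. Finally, $\sum_{\lambda\vdash n}m_\lambda$ does not exceed the
Hilbert function of $P$.
\hfill$\Box$
\medskip

We also need to turn statements about idempotents into identities. An algebraic element $a$ of an
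algebra $E$ has spectral idempotents $e_\lambda\in E$, $\lambda\ne0$. Put
$e_0=1-\sum e_\lambda$ in the unital hull $E^\#$. The Peirce component $E_{\lambda\mu}$ is the
joint generalized eigenspace of $R_a$ and $R_{a^2}$ with eigenvalues $(\lambda+\mu)/2$ and
$(\lambda^2+\mu^2)/2$.

Let $P$ be the part of the free $\V$-algebra on $a,x_1,\ldots,x_n$ that is multilinear in the
$x_i$. For $1\le i\le n$, let $R^{(i)}_{a^j}$ act on $P$ by the substitution $x_i\mapsto x_ia^j$.
Let $R^{(0)}_{a^j}$ be multiplication by $a^j$. This makes $P$ a module over the polynomial ring
$\mathcal T$ in the symbols $R^{(i)}_a,R^{(i)}_{a^2}$, $0\le i\le n$. As above, its points are
tuples of unordered pairs $(\lambda_i,\mu_i)$.

\begin{lemma}\label{l3}
Let $f(x_1,\ldots,x_n)$ be multilinear and $\pi\in\mathcal T$. Suppose that $\pi$ vanishes at each
tuple with the following property: for some $E\in\V$ and some algebraic $a\in E$, the set
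$f(E_{\lambda_1\mu_1},\ldots,E_{\lambda_n\mu_n})$ has a non-zero projection to
$E_{\lambda_0\mu_0}$. Then $\pi^kf=0$ is an identity of $\V$ for some $k$.
\end{lemma}

{\em Proof}. First we show that $P$ is finitely generated over the subring with indices $i\ge1$.
Write each product of two submonomials containing $x$'s as $\{u,1,v\}$, and use (\ref{e3}) to move
the operators $R_{a^j}$ towards the leaves. Then $P$ is spanned by binary trees with leaves
$x_ip_i(R_a,R_{a^2})$ and vertices $\{u,a^j,v\}$, $j\ge0$. Fix a tree, and let $t$ be the variable
which raises $j$ by one at a given vertex. By (\ref{e3}), multiplication of this vertex by $a^l$
is $\rho_l-t^l$, where $\rho_l$ involves only the variables of earlier vertices and leaves. The
relation $2R_a^3-3R_aR_{a^2}+R_{a^3}=0$ is therefore a cubic equation in $t$ with leading
coefficient $-6$. Finite generation follows.

Suppose that $\pi^kf\ne0$ for all $k$. Choose a maximal ideal $\mathfrak p$ of $\mathcal T$ which
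contains the annihilator of $f$ but not $\pi$. By Krull's intersection theorem,
$f\notin\mathfrak p^NP$ for some $N$. Let $\mathfrak p_i\subset F[R_a,R_{a^2}]$ correspond to the
$i$-th pair of $\mathfrak p$. Factor the free algebra by the relations $x_i\mathfrak p_i^N=0$ and
by all monomials of degree at least two in some $x_i$. The multilinear part of the quotient maps
onto $P/\mathfrak p^NP$. The ideal generated by the $x_i$ is finite dimensional by the first
paragraph. By (C) it is annihilated by an ideal of finite codimension in the subalgebra generated
by $a$, and we factor out that ideal too. Now $a$ is algebraic, $x_i\in E_{\lambda_i\mu_i}$, and
$f$ has a non-zero projection to $E_{\lambda_0\mu_0}$. This contradicts $\pi\notin\mathfrak p$.
\hfill$\Box$

\section{Identities of the nine Grassmann envelopes}

The superalgebras $UJ_2$ and $C_\kappa$ are well known to be Jordan. Each of the others is a
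split null extension $H\oplus V$ with $V=\langle m_0,m_1\rangle$. So it is enough to check the
graded forms of (\ref{e1}) and (\ref{e2}) on $V$. For $M$ they say that
$R_pR_qR_r=R_rR_qR_p$ for $p,q,r\in\{x,y\}$, which is true. For $W(i,j,k)$ they say that
$R_z^2$ commutes with $R_e$, that $j,k\in\{0,\hf,1\}$, and that
$$
(1-2i)(j-k)=(j-i)(2k-1)=(k-i)^2+j^2-j=0,
$$
also with $j$ and $k$ interchanged. Our five triples satisfy these conditions.

\begin{lemma}\label{l4}
There is $\gamma>0$ such that $\gamma\,2^n/n^2\le c_n(G(X))\le4^{n+1}$ for all $X\in\mathfrak X$
and all $n$.
\end{lemma}

{\em Proof}. A multilinear polynomial on $G(X)$ is determined by a map $X^{\otimes n}\to X$, which
gives the upper bound.

For $UJ_2$, split $\{2,\ldots,n\}$ into non-empty sets $S,S'$, and let $x_S$ be a product of the
$x_i$ with $i\in S$. The $2^{n-2}-1$ polynomials $\{x_S,x_1,x_{S'}\}$ are linearly independent, as
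one sees by taking $x_1=e_{12}$ and the other variables diagonal.

Let $x,y$ be odd variables. The element $vR_{xy}^k$ is not an identity of $C_\kappa$, and
$v(R_xR_y-R_yR_x)^k$ is not an identity of $M$. This remains true after multiplication by one more
variable. Both elements are highest weight vectors of weight $(k,k)$ for $GL_2$. Hence $c_{2k+1}$
and $c_{2k+2}$ are at least $d_{(k,k)}=\binom{2k}{k}/(k+1)$.

Finally, for $a$ even and $z$ odd, $vR_a^lR_z^r$ is not an identity of any $W(i,j,k)$. Its
linearization generates a non-zero quotient of an $S_{l+r}$-module with character
$\chi_{(l,1^r)}+\chi_{(l+1,1^{r-1})}$. The two degrees are $\binom{l+r-1}{r}$ and
$\binom{l+r-1}{r-1}$. It remains to take $l+r=n-1$ and $|l-r|\le1$.
\hfill$\Box$

\begin{lemma}\label{l5}
If $X\ne Y$ belong to $\mathfrak X$, then $G(Y)$ does not lie in the variety generated by $G(X)$.
\end{lemma}

{\em Proof}. Suppose that an operator polynomial in even and odd variables is nilpotent for all
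values of the variables in $X$. Then some power of it is an identity of all superalgebras of the
variety of $G(X)$. Indeed, generic values with supercommuting coefficients have finitely many odd
coordinates, and these generate a nilpotent ideal. So it suffices to find, for each $Y$, an
operator with a non-nilpotent value on $Y$ and on no other member of $\mathfrak X$.

Let $a$ be even and $x,y,z$ odd. For $UJ_2$, $C_1$, $C_{1/2}$ and $M$ we take, respectively,
\begin{gather*}
U_a(R_{a^2}-R_a^2),\qquad R_{xy}R_xU_aR_yU_a,\\
R_{xy}(R_{a^2}-R_a^2),\qquad (R_xR_y-R_yR_x)R_z^2.
\end{gather*}
To verify this on a split null extension, one computes on $V$ and on $H$, where only the images of
the variables in $H$ matter. On $C_\kappa$ one uses that $R_z^2$ is nilpotent and kills $e$, and
that $R_xR_y-R_yR_x$ is scalar on the odd part. On $C_{1/2}$, in addition, $U_a$ kills the odd
part.

Now consider $R_{za}R_z$, $R_aR_z^2$ and $R_zR_aR_z$. Polynomials in these operators without
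constant term are nilpotent on $UJ_2$, $C_\kappa$ and $M$. On $W(i,j,k)$ their non-zero joint
eigenvalues represent the projective points $(i:j:k)$ and $(i:k:j)$. The five resulting sets of
points are pairwise disjoint. Hence a suitable homogeneous polynomial singles out any one of them.
\hfill$\Box$

\section{Nilpotency of the associator ideal}

From now on $\V$ is a variety containing none of the algebras $G(X)$, $X\in\mathfrak X$. We examine
the excluded algebras in turn, starting with $UJ_2$.

\begin{lemma}\label{l6}
For some $k$, the operator identity
\begin{equation}\label{e5}
\big(U_a(R_{a^2}-R_a^2)\big)^k=0
\end{equation}
holds in $\V$. For every non-nilpotent element $a$ of $J\in\V$ there is a homomorphism $\chi$ of $J$
to a field with $\chi(a)\ne0$. In particular, the nilpotent elements of $J$ form an ideal containing
$K(J)$. If $u^n=v^n=0$, then $u+v$ and all products $uy$ are nilpotent of bounded index.
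\end{lemma}

{\em Proof}. The mixed Peirce component of two orthogonal idempotents is zero, since a non-zero
element of it would give a split null extension isomorphic to $UJ_2$. At the pair $(\lambda,\mu)$
the operator $U_a(R_{a^2}-R_a^2)$ takes the value $\lambda\mu(\lambda-\mu)^2/4$. So (\ref{e5})
follows from Lemma \ref{l3}.

Factor $J$ by an ideal maximal among those containing no power of $a$. The quotient is prime and has
no non-zero nil ideals, so it is nondegenerate. Since (\ref{e5}) fails in $UJ_2$, we may apply (Z3).
Over the algebraic closure of its center, the resulting simple algebra is either the field itself or
has a non-zero mixed Peirce component. The second case is impossible, and we obtain $\chi$. The
bounds follow by considering the $\V$-algebra with generators $u,v,y$ and relations $u^n=v^n=0$.
\hfill$\Box$
\medskip

Put $a=b+\lambda e$ in (\ref{e5}), where $e$ is an idempotent, and take the leading coefficient in
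$\lambda$. On any bimodule $V$ this gives
\begin{equation}\label{e6}
V_1(R_{b^2}-R_b^2)^k=0\quad(b\in J_1),\qquad V_{1/2}R_b^k=0\quad(b\in J_0).
\end{equation}

Next we use the five superalgebras $W(i,j,k)$.

\begin{lemma}\label{l7}
There is $m$ with the following property. If $e$ is an even idempotent of a $\V$-superalgebra $J$,
and $z$ is an odd element of one of the Peirce components, then $(J_1+J_{1/2})R_z^m=0$.
\end{lemma}

{\em Proof}. Let $i\in\{0,\hf,1\}$ and $j\in\{\hf,1\}$. Consider the $\V$-superalgebra with
generators $e,z,v$ and relations $e^2=e$, $ez=iz$, $ev=jv$. Its part $V$ of degree one in $v$ is a
bimodule over $\langle e,z\rangle$, graded by the degree in $z$. The derivation $R_z^2$ kills $e$
and $z$, so it is an endomorphism of $V$. Suppose that $vR_z^m\ne0$ for all $m$. The grading shows
that $v\notin V(R_z^2-1)$. Pass to $V/V(R_z^2-1)$.

If $i\in\{0,1\}$, then $v$ and $vz$ span a bimodule whose split null extension is $W(i,j,j)$. Here
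$(i,j)\ne(0,1)$, because $vz\ne0$. If $i=\hf$, then the invertible operator $R_z$ interchanges
$V_{1/2}$ and $V_1+V_0$. Choose a non-zero homogeneous $m_0$ in $V_1$ or in $V_0$. Then $m_0$ and
$m_0z$ give $W(\hf,1,\hf)$ or $W(\hf,0,\hf)$, up to the parity of the bimodule. All these cases are
excluded.
\hfill$\Box$
\medskip

A nilpotent ideal of a Jordan algebra need not be strongly nilpotent. The absence of $G(M)$ removes
this difficulty. The appearance of an Engel Lie algebra in the proof is natural in view of Popov's
construction of solvable Jordan algebras from Lie superalgebras \cite{P2}.

\begin{lemma}\label{l8}
Let $I$ be an ideal of $J\in\V$, and let $V$ be a bimodule with $VR(I)^n=0$. Then $V$ has a series
of $J$-subbimodules of bounded length whose factors are annihilated by $I$. In particular, an ideal
which acts nilpotently on $J$ is strongly nilpotent.
\end{lemma}

{\em Proof}. By (\ref{e3}), $I^3$ is an ideal, and $(VI)I+VI^2=\{V,I,I\}+\{I,V,I\}$ is a subbimodule.
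The latter lies in $VI$. Iterating at most $n$ times, we reduce to the case $(VI)I=VI^2=0$. Put
\begin{gather*}
J^{(i)}=J\ (i<0),\quad J^{(0)}=J^{(1)}=I,\quad J^{(2)}=I^2,\quad J^{(i)}=I^3\ (i\ge3),\\
V^{(i)}=V\ (i\le0),\quad V^{(1)}=VI,\quad V^{(i)}=0\ (i\ge2).
\end{gather*}
Then $J^{(i)}J^{(j)}\subseteq J^{(i+j)}$ and $V^{(i)}J^{(j)}\subseteq V^{(i+j)}$.

Some multilinear identity of $\V$ fails in $G(M)$. A non-zero evaluation has exactly one argument
in $\langle m_0,m_1\rangle$. So all $\V$-superalgebras satisfy a multihomogeneous operator identity
$p(x,y)=0$ in two odd variables, where $p$ is non-zero on $\langle m_0,m_1\rangle$. Multiplying by
$R_x$ or $R_y$ if necessary, we may assume that $m_0p=m_0$. Then $p$ has some bidegree $(k,k)$, and
the word $(R_xR_y)^k$ has coefficient $1$ in it.

Let $x\in J\otimes G$ and $u\in I\otimes G$ be odd, and apply $p(x,u)$ to $V^{(1)}\otimes G$. Since
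$x^2=u^2=0$, each non-zero monomial $w$ of degree at least two in $x,u$ contains the factor
$xu\in J^{(1)}\otimes G$. Hence $w\in J^{(d+1)}\otimes G$, where $d=\deg_uw-\deg_xw$. It follows that
all words involving such an $R_w$ act as zero. A word in $R_x,R_u$ acts as zero unless each $R_u$ is
immediately preceded by $R_x$. Therefore
\begin{equation}\label{e7}
(R_xR_u)^k=0\quad\text{on } V^{(1)}\otimes G.
\end{equation}

Fix $x$. On $V^{(1)}\otimes G$ we have $R_xR_u=D(x,u)$. As $u$ varies, these operators form a Lie
algebra $L$. Indeed, for $\delta=D(x,u')$,
$$
[D(x,u),\delta]=D(x\delta,u)+D(x,u\delta),
$$
and the first summand acts as zero because $x\delta\in I\otimes G$. By (\ref{e7}) the semidirect sum
of $L$ and $V^{(1)}\otimes G$ is $3k$-Engel. By (Z1), for a bounded $N$,
$$
V^{(1)}\sum_{\sigma\in S_N}(\sgn\sigma)R_{x_{\sigma(1)}}R_{u_1}\cdots R_{x_{\sigma(N)}}R_{u_N}=0
\qquad(x_i\in J,\ u_i\in I).
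$$
On the other hand, (\ref{e2}) gives $R_{x_1}R_uR_{x_2}+R_{x_2}R_uR_{x_1}=R_{x_1x_2}R_u$ on $V^{(1)}$
for $u\in I$. The image of this operator is annihilated by $I$. So all signed terms of the sum are
equal, and $V^{(1)}(R(J)R(I))^N=0$.

Now $\mathfrak h=R(I)+D(J,I)$ is an ideal of the Lie algebra $R(J)+D(J,J)$. We have shown that
$V^{(1)}\mathfrak h^N=0$. Modulo $V^{(1)}$, the space $R(I)$ acts as zero, and
$$
vD(x_0,u_0)\cdots D(x_N,u_N)\equiv\pm vR_{u_0}R_{x_0}\cdots R_{u_N}R_{x_N}=0.
$$
Hence $V\mathfrak h^{2N+1}=0$, and the subbimodules $V\mathfrak h^i$ form the required series.

For the last assertion, note that a binary tree with $2^l$ marked leaves has a path from a leaf to
the root along which at least $l$ side branches contain a marked leaf.
\hfill$\Box$

\begin{lemma}\label{l9}
Suppose that $J\in\V$ satisfies the standard identity of degree $k$ on a bimodule $V$. Then the
algebra of operators on $V$ generated by $R(J)$ is spanned by products of bounded length. If also
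$R_a^k=0$ on $V$ for all $a\in J$, then $J$ acts nilpotently on $V$ with bounded index.
\end{lemma}

{\em Proof}. Let $\Omega$ be an associative algebra generated by a subspace $Y$ on which $abc+cba$
and the standard polynomial of degree $k$ vanish. We claim that $\Omega$ is nilpotent of bounded
index. Elements of $Y\otimes G_{\bar1}$ satisfy $pqr=rqp$, so products of two of them commute. For
two such elements $x,y$, the squares of $x$, $y$ and $x+y$ are nilpotent. Hence so are $xy+yx$ and
$(xy)(yx)=x^2y^2$, and thus $(xy)^N=0$ for a bounded $N$. A word in elements of $Y$ is alternating
in its odd positions and in its even positions. So the linearization of $(xy)^N=0$ gives
$Y^{2N}=0$.

By (\ref{e2}), the claim applies to the graded algebra associated with the filtration of the
operators by length. This proves the first assertion. For the second, (Z2) and Lemma \ref{l8} allow
us to assume that $VJ^2=0$. Then the claim applies to the algebra of operators itself.
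\hfill$\Box$
\medskip

It remains to use $C_1$ and $C_{1/2}$.

\begin{lemma}\label{l10}
Let $e$ be an even idempotent of a $\V$-superalgebra $J$, and let $x,y\in J_\kappa$ be odd, where
$\kappa\in\{1,\hf\}$. Then $(xy)_1$ is nilpotent.
\end{lemma}

{\em Proof}. Consider the subalgebra $E=J_1$ if $\kappa=1$, and
$E=(J_1+J_0)_{\bar0}\oplus(J_{1/2})_{\bar1}$ if $\kappa=\hf$. Suppose that $(xy)_1$ is not nilpotent.
By Lemma \ref{l6}, after extending $F$, there is a homomorphism $\chi:E_{\bar0}\to F$ with
$\chi((xy)_1)\ne0$. Then $\chi(e)=1$, and $\mathfrak m=\ker\chi$ contains $E\cap J_0$. The
skew-symmetric form $\omega(p,q)=\chi(pq)$ on $E_{\bar1}$ is non-zero.

For odd $p\in E$, the derivation $R_p^2$ is nilpotent on $E$ by Lemma \ref{l7}. Hence
$b\mapsto\chi(b\exp(sR_p^2))$ is a homomorphism $E_{\bar0}\to F[s]$ whose values have bounded degree.
These values must be constants, so $\chi(bR_p^2)=0$. Linearizing in $p$, we get
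$$
\omega(pb,q)=\omega(p,qb)\qquad(b\in E_{\bar0}).
$$
Thus $V=E_{\bar1}/\operatorname{rad}\omega$ is a non-zero $E_{\bar0}$-bimodule. Each $R_p^2$ preserves
$\omega$ and $\mathfrak m$, so it acts on $V$ and preserves $V\mathfrak m$.

We check that $R_b$ is nilpotent on $V$, of bounded index, for all $b\in\mathfrak m$. Let first
$\kappa=1$. Apply $D(b^2,q)+2D(bq,b)=0$ to $p$ and take $\chi$. We obtain
$\omega(pb^2,q)=2\omega(pb,qb)$, that is, $R_{b^2}=2R_b^2$ on $V$. Then $R_b^{2k}=0$ by (\ref{e6}).
Now let $\kappa=\hf$. For $b\in\mathfrak m\cap J_1$, identity (\ref{e4}) gives $2\omega(pb,q)=0$, so
$R_b=0$ on $V$. For $b\in E\cap J_0$ we use (\ref{e6}) again. In both cases $\mathfrak m$ satisfies
a standard identity on $V$ by Lemma \ref{l7}. By Lemma \ref{l9} it acts nilpotently, and so
$V\mathfrak m\ne V$.

For $q\in V\mathfrak m$ and $p\in V$, computing with representatives, we have
$$
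0\equiv qR_p^2=p(qp)\equiv\kappa\,\omega(q,p)\,p\pmod{V\mathfrak m}.
$$
So $\omega(q,p)=0$ for all $p\notin V\mathfrak m$, and hence for all $p$. Thus $V\mathfrak m=0$, and
$\mathfrak m\oplus\operatorname{rad}\omega$ is an ideal of $E$. The quotient $Fe\oplus V$ contains
$C_\kappa$, a contradiction.
\hfill$\Box$
\medskip

We now treat unital algebras, then algebras with an idempotent, and finally all algebras of $\V$.

\begin{proposition}\label{p1}
If $J\in\V$ is unital, then $K(J)$ is nil of bounded index.
\end{proposition}

{\em Proof}. Let $\mathcal U$ be the variety generated by the unital algebras of $\V$. Its
multilinear identities are stable under replacing variables by $1$, so $\mathcal U$ is closed under
adjoining a unit. Hence, for an algebraic element of $E\in\mathcal U$, all components $E_{\lambda\mu}$
with $\lambda\ne\mu$ vanish, and the $E_{\lambda\lambda}$ are ideals. By Lemma \ref{l3}, some power
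$(R_a^{(0)}-R_a^{(1)})^l$ annihilates $x_1x_2$ in $\mathcal U$. Consequently
$$
(JR_u^{r+l})J\subseteq JR_u^r\qquad(J\in\mathcal U,\ u\in J,\ r\ge0).
$$
By Lemma \ref{l7} with $e=1$, every $J\in\mathcal U$ satisfies a fixed standard identity on itself.
By Lemma \ref{l9} its multiplication operators have bounded length. So there is $m$, depending only
on $\mathcal U$, such that the ideal generated by $u^m$ lies in $Ju$.

If $u$ is nilpotent, the elements of $Ju$ have a common nilpotency index by Lemma \ref{l6}. Then
Lemmas \ref{l9} and \ref{l8} show that $u^m$ generates a strongly nilpotent ideal. Passing to the
Grassmann envelope, we get the same conclusion for an even nilpotent element of a
$\mathcal U$-superalgebra. Note that $m$ does not depend on the index of $u$.

Let $S$ be the free $\mathcal U$-superalgebra on countably many even and odd generators, and let $B$
be the sum of its strongly nilpotent graded ideals. Let $N$ be the sum of $S_{\bar1}$ and the set of
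nilpotent elements of $S_{\bar0}$. By Lemma \ref{l6}, and Lemma \ref{l10} applied to $S^\#$, the
space $N$ is an ideal containing all associators. The even part of its image $\bar N$ in $S/B$
satisfies $u^m=0$. So each element of $G(\bar N)$ is a sum $g_0+g_1$ with $g_0^m=g_1^{2m}=0$. By
Lemma \ref{l6}, $G(\bar N)$ is nil of bounded index. By Lemma \ref{l9}, $SR(N)^c\subseteq B$ for
some $c$.

Consider the finitely many multilinear polynomials $h=yR_{k_1}\cdots R_{k_c}$, where each $k_i$ is one
of the three polynomials from (B), in its own variables. For every choice of parities of the
variables, $h$ lies in $B$, so it generates a strongly nilpotent ideal of $S$. Since $S$ is free, the
same holds with a uniform index for all homogeneous values of $h$ in $J\otimes G$, $J\in\mathcal U$.
By Lemma \ref{l1} the operators $R_h$, for all values of all these $h$ in $J$, generate a nilpotent
ideal of the multiplication algebra, of bounded index. If $u\in K(J)$, then $R_{u^{c+1}}$ belongs to
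this ideal. Hence $u$ is nilpotent of bounded index.
\hfill$\Box$

\begin{proposition}\label{p2}
Let $V$ be the ideal generated by an idempotent $e$ of $J\in\V$. Then $K(J)$ acts nilpotently on $V$
with bounded index, and $J$ satisfies a standard identity of bounded degree on $V$.
\end{proposition}

{\em Proof}. All indices in this proof are bounded. Consider the bilinear map $h(x,y)=(xy)_1$ from
$J_{1/2}$ to the commutative associative algebra $J_1/K(J_1)$. Every homomorphism to a field kills a
Peirce $\hf$-component. So, by Lemma \ref{l6}, even elements $x,y\in J_{1/2}\otimes G$ are nilpotent,
and so is $h(x,y)$. If $x$ and $y$ are odd, $h(x,y)$ is nilpotent by Lemma \ref{l10}. These indices
are bounded, since we may take the universal superalgebra on $e,x,y$ with the Peirce relations. If
the parities differ, then $h(x,y)^2=0$.

Let $Q$ be the ideal of $J_1$ generated by $K(J_1)$ and $(J_{1/2}^2)_1$. By Lemma \ref{l1} and
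Proposition \ref{p1}, it is nil of bounded index. The space
$$
N=Q+J_{1/2}+J_0
$$
is an ideal of $J$ containing $K(J)$. For $b\in J_0$ we have $VR_b^{2k}=0$ by (\ref{e6}) and
(\ref{e4}). So all three summands of $N$ are nil of bounded index modulo $\Ann V$. By Lemma \ref{l6}
and (C), all $R_a$ with $a\in N$ are nilpotent on $V$.

Let $z\in J_i\otimes G$ be odd. The derivation $R_z^2$ commutes with $R_e$, and it is nilpotent on
$(J_1+J_{1/2})\otimes G$ by Lemma \ref{l7}. Hence $R_z$ is nilpotent on $V\otimes G$. In particular,
$Q$ acts nilpotently on $V$ by Lemma \ref{l9}.

By (Z2) and Lemma \ref{l8}, $V$ has a series of $N$-subbimodules with factors annihilated by $N^2$.
Therefore $I=N^2+Q$ acts nilpotently on $V$. By the Peirce rules, $I$ is an ideal of $Fe+N$. Using
Lemma \ref{l8} again, we get a series of $(Fe+N)$-subbimodules with factors annihilated by $I$.

On each factor, identity (\ref{e1}) for $e$, $x\in J_{1/2}$ and $b\in J_0$ gives $D(x,b)=0$. So for
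odd $z\in N\otimes G$, the operator $R_z$ on the factor is a sum of two anticommuting nilpotent
operators, and hence is nilpotent. By Lemma \ref{l9}, $N$ acts nilpotently on each factor, and thus
on $V$. This proves the first assertion.

Finally, Lemma \ref{l8} gives a series of $J$-subbimodules of $V$ with factors annihilated by $N$. An
odd element of $J\otimes G$ acts on these factors through its component in $J_1\otimes G$, hence
nilpotently. This is the second assertion.
\hfill$\Box$

\begin{proposition}\label{p3}
There are $q$ and $d$ such that every $J\in\V$ satisfies the standard identity of degree $d$ on the
ideal $T$ generated by all $a^q$, $a\in J$. Moreover, $K(J)$ is strongly nilpotent.
\end{proposition}

{\em Proof}. Let $f=x_1R_{y_1}\cdots R_{y_j}\Phi$ with $j\le2$. Here $\Phi$ is either the standard
polynomial from Proposition \ref{p2}, or one of the finitely many multilinear operators
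$R_{k_1}\cdots R_{k_c}$ which express the nilpotent action of $K(J)$ there. Then $f$ vanishes whenever
$x_1\in E_{\lambda\mu}$ with $(\lambda,\mu)\ne(0,0)$. By Lemma \ref{l3}, a power of $R_a^{(1)}$
annihilates $f$. Putting $x_1=a$ and using (B), we get $T\Phi=0$ for large $q$.

In particular, $K(J)$ acts nilpotently on $T$. Since $K(J)\subseteq J^2$, it acts nilpotently on $J/T$
by (Z2). It remains to apply Lemma \ref{l8}.
\hfill$\Box$

\section{Polynomial bounds for codimensions}

We keep the assumption on $\V$ and estimate two kinds of subvarieties. In both cases we replace the
free algebra $J$ by the graded algebra
$$
\operatorname{gr}J=J/I\oplus I/I^{[2]}\oplus I^{[2]}/I^{[3]}\oplus\cdots
$$
of a strongly nilpotent verbal ideal $I$. It lies in the same variety, and its multilinear parts have
the same dimensions as those of $J$.

\begin{proposition}\label{p4}
A subvariety $\mathcal N\subseteq\V$ of nil algebras has polynomially bounded codimensions.
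\end{proposition}

{\em Proof}. The ideal $I=J^2$ is strongly nilpotent by (Z2) and Lemma \ref{l8}. The algebra
$\operatorname{gr}J$ is generated by $J/J^2$, which has zero multiplication, and by the classes of
the products $x_ix_j$. A non-zero monomial contains a bounded number $s$ of these classes, and they
can be chosen in at most $n^{2s}$ ways. So it suffices, for fixed $s\ge1$, to bound polynomially in $n$
the dimension of the multilinear part of the $\mathcal N$-algebra with generators
$y_1,\ldots,y_s,u_1,\ldots,u_n$ and relations $u_iu_j=0$.

A monomial there is obtained from a product of $y_1,\ldots,y_s$ by applying words in the $R_{u_i}$ to
its $2s-1$ subproducts. By (\ref{e2}) each word is alternating in its odd and in its even positions.
So the diagrams in the $S_n$-character have at most $4s$ columns. We may therefore replace the $u_i$
by an odd space $U$ of dimension $4s$ with $UU=0$. Let $P$ be the part of the resulting superalgebra
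that is multilinear in the $y_i$.

For $z,z'\in U$, the derivation $D(z,z')=R_zR_{z'}+R_{z'}R_z$ kills $U$, so it commutes with $R(U)$.
Thus the algebra generated by $R(U)$ is a finite module over the commutative algebra generated by
these derivations. By the Leibniz rule they can be moved to the $y_i$. Hence $P$ is finitely generated
over $\Sym(S^2U)^{\otimes s}$, which acts by the substitutions $y_i\mapsto y_iD(z,z')$. We verify the
hypothesis of Lemma \ref{l2}.

Let $(q_1,\ldots,q_s)$ be a tuple of quadratic forms in the support of $P$. Impose the relations
$y_iD(z,z)=q_i(z)y_i$. We obtain a superalgebra $E$ whose multilinear part is the fibre of $P$, and so
is non-zero. It is the sum of the weight spaces
$$
E_q=\{v\mid vD(z,z)=q(z)v\text{ for all }z\in U\},\qquad E_qE_{q'}\subseteq E_{q+q'}.
$$
Suppose that $E_q\ne0$ for a form $q$ of rank at least two. Then there are $x,y\in U$ with
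$R_x^2=R_y^2=0$ and $R_xR_y+R_yR_x=1$ on $E_q$. A non-zero homogeneous $m_0\in E_q$ with $m_0y=0$,
together with $m_1=m_0x$, produces the excluded superalgebra $M$. So each weight lies on a line
$\ell=F\varphi^2$ with $0\ne\varphi\in U^*$. Also $E_qE_{q'}=0$ for non-zero $q,q'$ on different lines.

Let $Z_\ell$ be the span of all products of weight vectors with weights in $\ell$, at least one of these
weights being non-zero. Let $w$ be such a product, and let $\ell'\ne\ell$. Choose $z\in U$ at which the
forms of $\ell'$ vanish and the non-zero forms of $\ell$ do not. A factor $v$ of $w$ of non-zero weight
is proportional to $vR_z^{2N}$ for every $N$. Make this substitution and expand $R_w$ by (A). Since
$z^2=0$, the number of factors other than $R_z$ in each word is bounded independently of $N$. So for
large $N$, the operator $R_w$ is a combination of words which contain $R_z^2$, and all of whose factors
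have weights in $\ell$.

Such a word annihilates $E_{q'}$ for $0\ne q'\in\ell'$. Indeed, factors of weight zero preserve this
space, while $R_z^2$ and the factors of non-zero weight kill it. Hence $Z_\ell E_{q'}=0$, and every
$Z_\ell$ is an ideal. The same words annihilate the ideal $Z_{\ell'}$, because $R_z^2$ does. Thus
$Z_\ell Z_{\ell'}=0$. Since some monomial containing all the $y_i$ is non-zero, $q_1,\ldots,q_s$ lie on
one line. Now Lemma \ref{l2} applies.
\hfill$\Box$

\begin{proposition}\label{p5}
Let $\mathcal S\subseteq\V$ be a subvariety whose algebras satisfy a standard identity on themselves.
Then $\mathcal S$ has polynomially bounded codimensions.
\end{proposition}

{\em Proof}. Take $I=K(J)$, which is strongly nilpotent by Proposition \ref{p3}. It is generated by the
elements $x_iD(p,p')$, where $p,p'$ are monomials of degree at most two. Indeed, modulo these elements
the derivations $D(p,p')$ vanish, and then all multiplications commute by (A). So $\operatorname{gr}J$ is
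generated by the associative subalgebra $C=J/I$ and by classes of elements of degree at most five.

A non-zero monomial contains a bounded number of these classes, say $y_1,\ldots,y_s$. In degree $n$ they
can be chosen in polynomially many ways. The case $s=0$ contributes at most $1$. If $s\ge1$, the monomial
is obtained from a product of the $y_i$ by applying words in $R(C)$ to its subproducts. By Lemma \ref{l9}
these words can be taken of bounded length. It remains to estimate, for a fixed multilinear monomial
$w$, the span of the elements
\begin{equation}\label{e8}
w(c_1,\ldots,c_r,y_1,\ldots,y_s),\qquad c_i\in C.
\end{equation}

Let $e,f$ be orthogonal idempotents of $E\in\V$. Their mixed Peirce component is zero. So the ideal $(e)$
lies in the subalgebra $E_0(f)$. Being an ideal, it annihilates $E_{1/2}(f)$ as well as $E_1(f)$. By
(\ref{e4}), $(e)(f)=0$. Hence $w$ vanishes if two of its arguments lie in $E_{\lambda\lambda}$ and
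$E_{\mu\mu}$ for distinct non-zero $\lambda,\mu$. Since $E_{\lambda\mu}=0$ too, Lemma \ref{l3} shows that
$w$ is annihilated by a power of each operator
$$
U_a^{(i)}U_a^{(j)}\big(R_a^{(i)}-R_a^{(j)}\big),\qquad 1\le i<j\le r.
$$

For a vector space $U$ and $a\in U$, let $a_i$ be the copy of $a$ in the $i$-th factor of
$O=(\Sym U)^{\otimes r}$. Let $\mathfrak b$ be the ideal generated by the corresponding powers of
$a_i^2a_j^2(a_i-a_j)$, for all $a\in U$. Put
$$
P(U)=(\Sym^+U)^{\otimes r}/\mathfrak b\,(\Sym^+U)^{\otimes r},
$$
where $\Sym^+$ denotes the part of positive degree. When $U$ is the span of the free generators, the span
of the elements (\ref{e8}) is a quotient of $P(U)$. The diagrams of the functor $P$ have at most $r$ rows,
so its multiplicities can be computed with $\dim U=r$. If $(\alpha_1,\ldots,\alpha_r)\in(U^*)^r$ lies in
the support, then $\alpha_i\alpha_j(\alpha_i-\alpha_j)=0$ as a polynomial on $U$. So all non-zero
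$\alpha_i$ are equal, and Lemma \ref{l2} applies.
\hfill$\Box$
\medskip

{\em Proof of Theorem \ref{t1}}. Necessity follows from Lemma \ref{l4}. Conversely, suppose that $\V$
contains none of the nine algebras. Let $J$ be its free algebra and $U$ the span of the free generators.
Take $q$, $d$ and $T$ from Proposition \ref{p3}, and let $T'\subseteq T$ be the ideal generated by all
$u^q$, $u\in U$. The algebra $J/T'$ is nilpotent modulo its nilpotent associator ideal. So it lies in a
nil subvariety $\mathcal N\subseteq\V$.

Let $\mathcal S\subseteq\V$ be defined by the standard identity of degree $m=4d+4$. We claim that every
multilinear identity of $\mathcal S$ vanishes on $J$ as soon as one argument lies in $T$. By (B), it is
enough to prove this for the polynomials
$$
\sum_{\sigma\in S_m}(\sgn\sigma)\,x_0R_{x_{\sigma(1)}}\cdots R_{x_{\sigma(m)}}R_{y_1}\cdots R_{y_j},
\qquad j\le2.
$$
Let $t$ be the argument in $T$. Replace the alternating variables other than $t$ by a single odd variable
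$z$. It occurs at least $m-1$ times, and there are at most three variables besides $t$ and $z$. By (A), the
polynomial is $t$ multiplied by a combination of words in operators $R_p$ with $\deg p\le2$. Since $z^2=0$,
each word has at most three factors other than $R_z$, and at least $m-4$ factors $R_z$. So it contains
$R_z^d$ and annihilates $T\otimes G$. This proves the claim.

The multilinear part of $T'$ of degree $n$ is spanned by elements $g(w,x_{i_1},\ldots,x_{i_{n-q}})$. Here
$g$ is multilinear, and $w$ is the linearization of $u^q$ in the remaining $q$ variables. By the claim,
this element depends only on the class of $g$ modulo the identities of $\mathcal S$. Therefore, for
$n\ge q$,
$$
c_n(\V)\le c_n(\mathcal N)+\binom nq\,c_{n-q+1}(\mathcal S).
$$
The right-hand side is polynomially bounded by Propositions \ref{p4} and \ref{p5}.
\hfill$\Box$
\medskip

{\em Proof of Theorem \ref{t2}}. By Theorem \ref{t1}, a variety whose growth is not polynomial contains
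some $G(X)$. Lemma \ref{l4} then gives the lower bound. If the variety has almost polynomial growth, it
must be generated by this $G(X)$. Conversely, by Lemma \ref{l5} the nine varieties are distinct, and a
proper subvariety of any one of them contains none of the nine algebras. Such a subvariety has polynomial
growth by Theorem \ref{t1}.
\hfill$\Box$

\end{document}
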